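\documentclass[11pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\LC}{\textsc{LabelCover}}
\newcommand{\ISC}{\textsc{ISColor}}

\begin{document}
\title{Hardness of Finding Independent Sets in $2$-Colorable \\
$4$-Uniform Hypergraphs: An Entropy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the following theorem of
Saket~\cite{Saket}.
\begin{itemize}
\item Unless NP $\subseteq$ DTIME$(N^{O(\log\log N)})$, there is a constant
$c>0$ such that independent sets of size $n/(\log n)^c$ cannot be found in
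polynomial time in $2$-colorable $4$-uniform hypergraphs on $n$ vertices.
\end{itemize}
The original proof combines Fourier analysis, reverse hypercontractivity, and
a lemma of H\aa stad on the projections that arise in parallel repetition.
Ours uses none of these. We choose each label with probability proportional
to the entropy that the independent set lacks in the corresponding
coordinates, and analyze this labeling with the chain rule and Pinsker's
inequality. The argument works for arbitrary projections, and it turns an
independent set of relative size $\delta$ into a labeling of value
$\Omega(\delta/\log^3(2/\delta))$.
\end{abstract}

\section{Introduction}
A hypergraph is \emph{$\ell$-uniform} if each of its hyperedges has $\ell$
vertices. A set of vertices is \emph{independent} if no hyperedge lies inside
it, and the hypergraph is \emph{$q$-colorable} if its vertex set is a union of
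$q$ independent sets. In a $2$-colorable hypergraph, then, some independent
set has \emph{relative size} at least $\frac12$, meaning that it contains at
least half of the vertices.

For $4$-uniform hypergraphs even a far smaller independent set is hard to
find. Following work of Guruswami, H\aa stad and Sudan~\cite{GHS} and of
Holmerin~\cite{Holmerin}, Saket proved the theorem below. As in his paper,
\emph{quasi-NP-hard} refers throughout to deterministic reductions from
\textsc{3SAT} that run in time $N^{O(\log\log N)}$.

\begin{theorem}[{\cite[Theorem 1.1]{Saket}}]\label{thm-main}
There is a constant $c>0$ for which the following task is quasi-NP-hard: find
an independent set of relative size $(\log n)^{-c}$ in a given $2$-colorable
$4$-uniform hypergraph with $n$ vertices.
\end{theorem}

This paper gives a new proof of Theorem~\ref{thm-main}. We keep Saket's
hypergraph and replace its analysis by two lemmas about entropy, each proved in
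a paragraph. Apart from textbook facts, we assume only the hardness of Label
Cover given by the PCP Theorem and parallel repetition. Saket's paper also
contains results on \textsc{Max-E3-SAT} and on set splitting, which we do not
treat.

\subsection{Problem Definition}
We work with the gap version of the problem.

\begin{definition}
The input to $\ISC(\ell,q,Q)$ is an $\ell$-uniform hypergraph on $n$ vertices.
In the \textnormal{YES Case} it is $q$-colorable, and in the
\textnormal{NO Case} all of its independent sets have fewer than $n/Q$
vertices. The task is to tell which case holds.
\end{definition}

Independence is easy to check, so an algorithm that finds independent sets of
size $n/Q$ in $q$-colorable hypergraphs also solves this problem.

\subsection{Previous Work}
The results of \cite{GHS,Holmerin} give the quasi-NP-hardness of
$\ISC(4,2,Q)$ for $Q$ of order $\log\log n/\log\log\log n$.
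Saket~\cite{Saket} raised $Q$ to $(\log n)^c$. He expands a four-query test in
the Fourier basis and bounds its main term by the reverse hypercontractivity
of Mossel, Oleszkiewicz and Sen~\cite{MOS}. The high degree terms are
controlled by a structural lemma of H\aa stad~\cite{Hastad}, which says that in
the repeated game a large set of labels rarely has a small projection. The set
splitting test in Section~5 of \cite{Saket} gives a second route to the
theorem, and also counts the hyperedges inside every large set. That route
trades reverse hypercontractivity for a noise parameter, but still needs the
Fourier expansion and H\aa stad's lemma. We know of no other proof of
Theorem~\ref{thm-main}.

The work closest to ours in method is that of Austrin, Bhangale and
Potukuchi~\cite{ABP}. Using extremal bounds for agreeing families, they gave
combinatorial proofs of polylogarithmic hardness for $\ISC(4,3,Q)$ and
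$\ISC(6,2,Q)$, with no structural assumption on the projections. For
$\ISC(4,2,Q)$ their method uses a smooth multilayered Label Cover and reaches
only $Q$ of about $\sqrt{\log\log n}$.

Bhangale~\cite{Bhangale} gave a short proof that it is NP-hard to
\emph{color} a $2$-colorable $4$-uniform hypergraph with $(\log n)^c$ colors.
This does not imply Theorem~\ref{thm-main}: as noted in \cite{ABP}, his
hypergraphs always have an independent set of relative size about $\frac12$.
The recent polylogarithmic bound for $3$-uniform hypergraphs~\cite{BKR} also
concerns coloring. Superpolylogarithmic factors are known when the uniformity
or the number of colors is larger~\cite{GHHSV,KS,Varma}, and a recent
preprint~\cite{OpenAI} proves that $\ISC(2,3,Q)$ is NP-hard for every constant
$Q>3$.

\subsection{Our Results}
We deduce Theorem~\ref{thm-main} from the following reduction. The notation for
\LC{} is fixed in Definition~\ref{def-LC}.

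\begin{theorem}\label{thm-reduction}
From any instance $\mc{L}$ of \LC{} one can construct a $4$-uniform hypergraph
$\mc{G}$ on $n=2^m|V|$ vertices, in time polynomial in $n$ and the size of
$\mc{L}$, with these properties.

\smallskip
\noindent
\textnormal{YES Case:} If $\val(\mc{L})=1$, then $\mc{G}$ is $2$-colorable.

\smallskip
\noindent
\textnormal{NO Case:} If $4/n\le\delta\le1$ and
$\val(\mc{L})<\dfrac{\delta}{10\ln^3(2/\delta)}$, then every independent set
of $\mc{G}$ has fewer than $\delta n$ vertices.
\end{theorem}

The corresponding threshold in \cite{Saket} is $\delta^{C}$, where $C$ depends
on the constant in H\aa stad's lemma. Both theorems are proved in
Section~\ref{sec-hyper}.

\subsection{Techniques}
An independent set gives dense subsets $A,B\subseteq\{-1,1\}^m$ of two Long
Codes with the following property. For all $x,x'\in A$ and $y,y'\in B$, the set
of coordinates where $x,x'$ agree and the set where $y,y'$ agree have
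intersecting projections. The strategy of \cite{ABP} is to find one pair with
few agreements and use these as a list of labels. As they observe, such a pair
need not exist over two symbols. For example, the set
$\{x:\sum_jx_j\ge\sqrt m\}$ has constant density, and any two of its members
agree in at least $\sqrt m$ places.

We use a \emph{random} pair instead. A set of density $e^{-t}$ lacks $t$ units
of entropy, and the chain rule distributes this deficit over the coordinates,
or over blocks of coordinates. The deficits have two properties.
\begin{itemize}
\item[1.] A set of coordinates that meets the agreement set of every pair from
$A$ carries deficit at least $\ln2$.
\item[2.] There is a random pair from $B$ whose chance of agreeing somewhere in
a given block is at most the square root of twice the deficit of that block.
\end{itemize}
Applying the first property to the random set supplied by the second shows that
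the deficits of $A$ and $B$ are correlated. They can therefore serve as the
probabilities of a labeling. Only the second property involves blocks, and it
is used to label the \emph{projected} side of the instance, where the choice
may depend on the projection. This is why the projections need no special
structure.

The ideas behind both properties are classical. The first is the chain rule
proof of Shearer's lemma (see Radhakrishnan~\cite{Rad}), applied as Chung,
Graham, Frankl and Shearer~\cite{CGFS} apply that lemma to intersecting
families. The second is Marton's coupling~\cite{Marton86,Marton96}, applied to
$B$ and $-B$. Our contribution is to combine them into a decoding of the Long
Code.

\section{Preliminaries}
We write $\log$ for the binary logarithm. The Shannon entropy $H$ is taken with
natural logarithms, and $\|P-Q\|=\frac12\sum_z|P(z)-Q(z)|$ is the total
variation distance. We use the following textbook facts about distributions on
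a finite set $\Omega$; see \cite{CT} for the first two and \cite{LP} for the
third.
\begin{itemize}
\item[(a)] $H(X)\le\ln|\Omega|$, with equality for uniform $X$. The chain rule
$H(X,Y)=H(X)+H(Y\mid X)$ holds, and further conditioning never increases
entropy.
\item[(b)] (Pinsker's inequality.) If $\mu$ is uniform on $\Omega$, then
$\|P-\mu\|\le\sqrt{(\ln|\Omega|-H(P))/2}$.
\item[(c)] (Optimal coupling.) For any $P$ and $Q$ there is a random pair
$(Z,Z')$ with $Z\sim P$, $Z'\sim Q$ and $\Pr[Z\ne Z']=\|P-Q\|$.
\end{itemize}

For $x,x'\in\{-1,1\}^m$ let $\ag(x,x')=\{j\in[m]:x_j=x'_j\}$. A map
$\pi:[m]\to[k]$ cuts a string $x$ into \emph{blocks} $x^1,\dots,x^k$, where
$x^i$ is the restriction of $x$ to $\pi^{-1}(i)$. Blocks may be empty. We write
$x^{<i}$ for $(x^1,\dots,x^{i-1})$.

\begin{definition}\label{def-deficit}
Let $X$ be uniform on a nonempty set $A\subseteq\{-1,1\}^m$. The
\emph{deficits} of coordinate $j\in[m]$ and of block $i\in[k]$ are
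\[
d_j(A)=\ln2-H(X_j\mid X_1,\dots,X_{j-1}),\qquad
d_i(A,\pi)=|\pi^{-1}(i)|\ln2-H(X^i\mid X^{<i}).
\]
\end{definition}

By (a), deficits are nonnegative and
\begin{equation}\label{eqn-total}
\sum_{j\in[m]}d_j(A)=\sum_{i\in[k]}d_i(A,\pi)=\ln\frac{2^m}{|A|}.
\end{equation}

\begin{definition}\label{def-LC}
A \LC{} instance $\mc{L}$ is a bipartite graph $(U,V,E)$, in which all vertices
of $V$ have the same positive degree, together with a map
$\pi_{vu}:[m]\to[k]$ for every edge between $u\in U$ and $v\in V$. A labeling
$\sigma$ sends $U$ to $[k]$ and $V$ to $[m]$. It \emph{satisfies} that edge if
$\pi_{vu}(\sigma(v))=\sigma(u)$. The largest fraction of edges satisfied by a
labeling is denoted $\val(\mc{L})$.
\end{definition}

The PCP Theorem~\cite{AS,ALMSS} and the Parallel Repetition
Theorem~\cite{Raz} give the following standard result. The lower bound on $|V|$
can be ensured by taking $N$ disjoint copies of the instance.

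\begin{theorem}\label{thm-LC}
There is a constant $\gamma>0$ with the following property. Given an integer
$r\ge1$ and a \textsc{3SAT} formula of size $N$, one can construct in
deterministic time $N^{O(r)}$ a \LC{} instance $\mc{L}$ with $k,m\le2^{3r}$ and
$N\le|V|\le N^{O(r)}$, such that $\val(\mc{L})=1$ if the formula is
satisfiable and $\val(\mc{L})\le2^{-\gamma r}$ otherwise.
\end{theorem}

\section{Independent Set in $2$-Colorable $4$-Uniform Hypergraphs}
\label{sec-hyper}
Fix a \LC{} instance $\mc{L}$. The hypergraph $\mc{G}$ below is that of
\cite{Saket}, described without probabilities and padded so that every
hyperedge has four distinct vertices.

\medskip
\noindent
{\bf Vertices.} The vertex set is $V\times\{-1,1\}^m$.

\medskip
\noindent
{\bf Hyperedges.} Let $v,w\in V$ be neighbors, possibly equal, of a vertex
$u\in U$. We call $\{(v,x),(v,x'),(w,y),(w,y')\}$ a \emph{test} if
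\begin{equation}\label{eqn-test}
\pi_{vu}\big(\ag(x,x')\big)\cap\pi_{wu}\big(\ag(y,y')\big)=\emptyset.
\end{equation}
The four listed vertices need not be distinct. The hyperedges are all the
$4$-element sets that contain a test. They can be listed in time polynomial in
$n$ and the size of $\mc{L}$.

\subsection{Analysis: YES Case}
Let $\sigma$ satisfy every edge, and give $(v,x)$ the color $x_{\sigma(v)}$. In
a monochromatic test we would have $\sigma(v)\in\ag(x,x')$ and
$\sigma(w)\in\ag(y,y')$. Then $\sigma(u)$ would belong to both sets in
\eqref{eqn-test}, which is impossible. So every test, and hence every
hyperedge, receives both colors.

\subsection{Analysis: NO Case}
We begin with the two properties of deficits.

\begin{lemma}\label{lem-hit}
Let $A\subseteq\{-1,1\}^m$ be nonempty, and suppose that $S\subseteq[m]$ meets
$\ag(x,x')$ for all $x,x'\in A$. Then $\sum_{j\in S}d_j(A)\ge\ln2$.
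\end{lemma}
\begin{proof}
Let $X$ be uniform on $A$. By hypothesis $S$ is nonempty, and the restriction
$X_S$ takes at most one value from each pair $\{z,-z\}$. So it takes at most
$2^{|S|-1}$ values, and by (a),
\[
(|S|-1)\ln2\ \ge\ H(X_S)\ \ge\ \sum_{j\in S}H(X_j\mid X_1,\dots,X_{j-1})
\ =\ |S|\ln2-\sum_{j\in S}d_j(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-pair}
Let $B\subseteq\{-1,1\}^m$ be nonempty and let $\pi:[m]\to[k]$. There is a
random pair $(Y,Z)\in B\times B$ such that, for every $i\in[k]$,
\[
\Pr\big[i\in\pi(\ag(Y,Z))\big]\le\sqrt{2\,d_i(B,\pi)}.
\]
\end{lemma}
\begin{proof}
Let $X$ be uniform on $B$. We generate $Y$ and $Z$ block by block. Once
$Y^{<i}$ and $Z^{<i}$ are chosen, let $P$ be the law of $X^i$ given
$X^{<i}=Y^{<i}$, and let $Q$ be the law of $-X^i$ given $X^{<i}=Z^{<i}$. Draw
$(Y^i,-Z^i)$ from an optimal coupling of $P$ and $Q$. Each string receives its
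next block from the correct conditional law, so each of $Y$ and $Z$ is uniform
on $B$.

The event $i\in\pi(\ag(Y,Z))$ says exactly that $Y^i\ne-Z^i$. Let $\mu$ be
uniform on $\{-1,1\}^{\pi^{-1}(i)}$. Averaging over the earlier blocks,
\[
\Pr[Y^i\ne-Z^i]=\E\|P-Q\|\le\E\|P-\mu\|+\E\|Q-\mu\|.
\]
Negation preserves entropy, so $\E H(P)=\E H(Q)=H(X^i\mid X^{<i})$. By (b) and
the concavity of the square root, each of the two terms on the right is at most
$\sqrt{d_i(B,\pi)/2}$.
\end{proof}

Now let $\mc{I}$ be an independent set with $|\mc{I}|\ge\delta n\ge4$. It
contains no test, since a test inside $\mc{I}$ could be extended to a hyperedge
inside $\mc{I}$. We shall find a labeling of value at least
$\delta/(10t^3)$, where $t=\ln(2/\delta)$.

Put $\mc{I}^v=\{x:(v,x)\in\mc{I}\}$, and call $v$ \emph{good} if
$|\mc{I}^v|\ge(\delta/2)2^m$. At least a $\delta/2$ fraction of $V$ is good, so
at least a $\delta/2$ fraction of the edges have a good endpoint. For each
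$u\in U$ that has a good neighbor, fix one such neighbor $w=w(u)$. For good $v$
and for these $u$, define
\[
a^v_j=d_j(\mc{I}^v)\quad(j\in[m]),\qquad\qquad
b^u_i=d_i(\mc{I}^{w},\pi_{wu})\quad(i\in[k]).
\]
By \eqref{eqn-total}, $\sum_ja^v_j\le t$ and $\sum_ib^u_i\le t$.

Consider any edge between a good $v$ and a vertex $u$, and let $w=w(u)$. Take
$(Y,Z)$ from Lemma~\ref{lem-pair} applied to $\mc{I}^w$ and $\pi_{wu}$, and set
\[
S=\big\{j\in[m]:\pi_{vu}(j)\in\pi_{wu}(\ag(Y,Z))\big\}.
\]
For every outcome of $(Y,Z)$, the set $S$ meets $\ag(x,x')$ for all
$x,x'\in\mc{I}^v$. Otherwise $\{(v,x),(v,x'),(w,Y),(w,Z)\}$ would be a test
inside $\mc{I}$. Hence Lemma~\ref{lem-hit} gives $\sum_{j\in S}a^v_j\ge\ln2$
for every outcome. Taking expectations, and then using Lemma~\ref{lem-pair} and
Cauchy--Schwarz,
\begin{equation}\label{eqn-main}
\ln2\ \le\ \sum_ja^v_j\Pr[j\in S]\ \le\ \sum_ja^v_j\sqrt{2\,b^u_{\pi_{vu}(j)}}
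\ \le\ \Big(2t\sum_ja^v_j\,b^u_{\pi_{vu}(j)}\Big)^{1/2}.
\end{equation}

\medskip
\noindent
{\bf Labeling.} Label the vertices independently. A good $v$ takes label $j$
with probability $a^v_j/t$, and a vertex $u$ with a good neighbor takes label
$i$ with probability $b^u_i/t$. Any leftover probability, and all other
vertices, are assigned the label $1$. By \eqref{eqn-main}, each edge with a good
endpoint is satisfied with probability at least
\[
\frac1{t^2}\sum_ja^v_j\,b^u_{\pi_{vu}(j)}\ \ge\ \frac{(\ln2)^2}{2t^3}
\ \ge\ \frac1{5t^3}.
\]
These edges make up at least a $\delta/2$ fraction of $E$, so
$\val(\mc{L})\ge\delta/(10t^3)$. This proves
Theorem~\ref{thm-reduction}.\qed

\subsubsection{Choice of parameters}
Given a formula of sufficiently large size $N$, apply Theorem~\ref{thm-LC} with
$r=\lfloor\frac13\log\log N\rfloor$, followed by Theorem~\ref{thm-reduction}.
Then $m\le\log N$, so $N\le n\le N^{O(\log\log N)}$ and $\log n\le(\log N)^2$.
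The whole reduction takes time $N^{O(\log\log N)}$.

If the formula is satisfiable, $\mc{G}$ is $2$-colorable. If it is not, put
$\delta=(\log N)^{-\gamma/4}$. For large $N$ we have $\delta n\ge4$ and
\[
\val(\mc{L})\le2^{\gamma}(\log N)^{-\gamma/3}<\frac{\delta}{10\ln^3(2/\delta)}.
\]
Every independent set therefore has fewer than
$\delta n\le n/(\log n)^{\gamma/8}$ vertices. Thus $\ISC(4,2,(\log n)^c)$ is
quasi-NP-hard for $c=\gamma/8$, and Theorem~\ref{thm-main} follows.\qed

\end{document}
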